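\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\EE}{\textnormal{\textsc{B-EquiSet}}}
\newcommand{\EQ}{\textnormal{\textsc{Equi}}}
\newcommand{\osch}{\mathcal{O}}

\title{Pull-Based Data Broadcast with Dependencies:\\
A Short Proof by Counting Pairs of Users}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In pull-based data broadcast with dependencies, each user asks for a set of
items and waits until it has received all of them. The algorithm \EE{} of
Robert and Schabanel gives every waiting user the same share of the bandwidth,
to be spent in any way on the items that this user still lacks. They proved
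that it is $(1+\delta)(4+\epsilon)$-speed
$(2+8/\epsilon)(1+1/\delta)$-competitive for the average flow time, by two
reductions leading to Edmonds's theorem on non-clairvoyant job scheduling.
We give a direct proof of about one page, which bounds the bandwidth spent in
a time window and then counts pairs of waiting users. It needs no auxiliary
scheduling problem, no potential function and no outside result. It also
removes $\delta$: \EE{} is $(4+\epsilon)$-speed $(2+8/\epsilon)$-competitive.
As a side result, we show that speed~$4$ is not enough.

\paragraph{Keywords:} Pull-based broadcast, Dependent requests, Flow time,
Resource augmentation, Double counting.
\end{abstract}

\section{Introduction}

\paragraph{Motivations.}
A broadcast server can satisfy many users with one transmission. This makes
broadcasting efficient, and it also makes it awkward to analyze: two schedules
may serve the same users with very different amounts of work, so their
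backlogs are hard to compare. The difficulty grows when each user needs
several items, such as the components of a web page. The purpose of this paper
is to show that, for a server that treats its users equally, there is no need
to compare backlogs at all.

\paragraph{Pull-based data broadcast with dependencies.}
Requests arrive online, each for a set of items, and the sets may overlap.
A request can download an item only from a broadcast that it hears from the
beginning. Its \emph{flow time} runs from its arrival to the end of its last
download, and the goal is to minimize the sum of the flow times. The server is
\emph{non-clairvoyant}: it does not know the lengths of the items.

\paragraph{Background.}
For requests of one item each, Edmonds and Pruhs~\cite{EP03} showed that no
algorithm has a constant competitive ratio without extra bandwidth, and that
sharing the bandwidth equally among the requests is $(4+\epsilon)$-speed
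$(2+8/\epsilon)$-competitive. Their proof is a reduction to Edmonds's
analysis~\cite{Edm00} of \EQ, the algorithm that shares processors equally,
on jobs with sequential and parallel phases. Robert and Schabanel~\cite{RS06}
introduced \EE{} for requests of several items and proved it
$(1+\delta)(4+\epsilon)$-speed $(2+8/\epsilon)(1+1/\delta)$-competitive. They
turn the broadcast instance into an instance of a new problem on batches of
jobs, turn that into two instances of job scheduling, and conclude with
Edmonds's theorem. We know of no other published proof of their theorem.

Later work relies mostly on potential functions (see the
survey~\cite{IMP11}). To analyze the algorithm \textsc{Laps}, which
generalizes \EQ, Edmonds and Pruhs~\cite{EP12} weight the lag of each job
behind the optimum by its rank in the order of arrival. This gives a much
shorter route to the competitiveness of \EQ, but using it in~\cite{RS06}
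leaves both reductions in place. Bansal, Krishnaswamy and
Nagarajan~\cite{BKN14} apply a potential of this kind to a fractional
relaxation of broadcast scheduling, which they round online. They obtain a
constant ratio with speed only $1+\epsilon$, even with dependencies, for an
algorithm different from \EE.

\paragraph{Our contribution.}
We prove the main theorem of~\cite{RS06} from the definitions, in a slightly
stronger form.

\begin{theorem}[Main result]\label{thm:main}
For all $\epsilon>0$ and $s\geq 4+\epsilon$, \EE{} is $s$-speed
$(2+8/\epsilon)$-competitive, however it splits the share of each request
among the items. In particular, it is $(1+\delta)(4+\epsilon)$-speed
$(2+8/\epsilon)(1+1/\delta)$-competitive for all $\delta>0$ and $\epsilon>0$.
\end{theorem}

The guarantee of~\cite{EP03} for single items thus holds unchanged with
dependencies. The following complement, which is not used for
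Theorem~\ref{thm:main}, shows that the proof loses nothing in the speed.

\begin{theorem}[Speed $4$ is not enough]\label{thm:lower}
Let $0<s\leq 4$ and $q\geq 3$. If \EE{} splits the share of each request
evenly among its missing items, then its $s$-speed competitive ratio on
instances with $q$ requests is at least $\frac1{21}\ln(q-1)$.
\end{theorem}

Two ingredients of the proof of Theorem~\ref{thm:main} are borrowed. Paying
for two broadcasts of the algorithm with one broadcast of the optimum is the
idea of~\cite{EP03}. It is also used in~\cite[Lemma~9]{RS06}, and a volume
bound over a time window appears in~\cite[Lemma~6]{RS06}. Summing equal shares
in the order of arrival is the idea behind the ranks of~\cite{EP12}.
Bruchhold, Eberle, Lindermayr and Skutella~\cite[Lemma~3]{BELS26} recently
used it without a potential, on a single machine: they charge each job for the
processing of the jobs released \emph{before} it, and bound this charge by a
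separate comparison of remaining work. What we add is the choice of the
charge. Each request pays, while it waits, for the bandwidth of the requests
that arrived \emph{after} it and that the optimum has \emph{already served}.
This is at most twice its own flow time, and neither lags nor remaining work
have to be defined.

\medskip

Section~\ref{sec:not} sets up the model and Section~\ref{sec:alg} recalls the
algorithm. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. The instance
for Theorem~\ref{thm:lower} is given in the appendix.

\section{Definitions and notations}\label{sec:not}

\paragraph{The problem.}
We use the model of~\cite{RS06}. There are $n$ \emph{items} $I_1,\ldots,I_n$
with positive lengths $\ell_1,\ldots,\ell_n$, and $q$ \emph{requests}
$S_1,\ldots,S_q$. Request $S_j$ is a non-empty set of items and arrives at
time $a_j\geq0$.

\paragraph{Schedule.}
An \emph{$s$-speed schedule} gives each item $I_i$ a rate $r_i(t)\geq 0$, with
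$\sum_i r_i(t)\leq s$ at all times. The broadcasts of an item follow one
another. The $k$th broadcast of $I_i$ ends at the first time $t$ such that
$\int_0^t r_i=k\ell_i$. It begins at the infimum of the times at which $r_i$
is positive, counting from the end of the previous broadcast (from time $0$ if
$k=1$). An event that never happens is given the time $+\infty$.

\paragraph{Cost.}
Let $C(I_i,t)$ be the end of the first broadcast of $I_i$ that begins at or
after time~$t$. Note that $C(I_i,t)$ is non-decreasing in $t$. Request $S_j$
\emph{downloads} each item $I_i\in S_j$ from the broadcast that ends at
$C(I_i,a_j)$, and it \emph{completes} at time
$c_j=\max_{I_i\in S_j}C(I_i,a_j)$. The \emph{flow time} of the schedule is
$\sum_j(c_j-a_j)$.

\paragraph{$s$-Speed $c$-Competitive Algorithms.}
An algorithm is \emph{$s$-speed $c$-competitive} if, on every instance, the
flow time of its $s$-speed schedule is at most $c$ times the flow time of any
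$1$-speed schedule.

\begin{fact}[Two broadcasts suffice]\label{fac:two}
In any schedule, for every item $I_i$ and every time $b$,
\[
\int_b^{C(I_i,b)} r_i(t)\,dt\leq 2\ell_i .
\]
\end{fact}

\begin{proof}
Of the broadcasts of $I_i$ that begin before $b$, only the last can be
unfinished at time $b$. The integral covers at most the rest of that broadcast
and the whole of the first one that begins at or after~$b$.
\end{proof}

\section{The Algorithm \EE}\label{sec:alg}

\paragraph{Definitions.}
Request $S_j$ is \emph{alive} at time $t$ if $a_j\leq t<c_j$, and an item
$I_i\in S_j$ is \emph{alive for $S_j$} if $a_j\leq t<C(I_i,a_j)$. Let $N(t)$
be the number of alive requests. Expressions with $N(t)$ in the denominator
are taken to be $0$ when $N(t)=0$.

\paragraph{The \EE{} Algorithm.}
Given a bandwidth $s$, the algorithm hands each alive request $S_j$ a
\emph{share} $s/N(t)$. The share is split arbitrarily into rates
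$r_{j,i}(t)\geq0$, where $r_{j,i}(t)=0$ unless $I_i$ is alive for~$S_j$, and
each item is broadcast at the total rate it is given:
\[
\sum_i r_{j,i}(t)=\frac{s}{N(t)}\quad\text{for every alive $S_j$},
\qquad\qquad
r_i(t)=\sum_j r_{j,i}(t).
\]

Every request completes in finite time. Indeed, $S_j$ spends bandwidth at rate
at least $s/q$ while it is alive, and by Fact~\ref{fac:two} with $b=a_j$ it
spends at most $2\ell_i$ on each of its items $I_i$.

\section{Competitiveness of \EE}\label{sec:proof}

Fix an instance and an $s$-speed execution of \EE. The symbols $r_i$,
$r_{j,i}$, $C$, $c_j$, $N$ and the word ``alive'' always refer to this
execution, and $F<\infty$ is its flow time. Fix also any $1$-speed schedule
$\osch$ with finite flow time $F^*$, and let $c_j^*$ be the completion time of
$S_j$ in $\osch$.

\paragraph{Late requests.}
Request $S_j$ is \emph{late} at time $t$ if $c_j^*\leq t<c_j$, that is, if it
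is still alive although $\osch$ has completed it. Let $M(t)$ be the number of
late requests. Each $S_j$ is alive for a time $c_j-a_j$ and late for a time
$\max\{0,c_j-c_j^*\}$, so
\begin{equation}\label{eq:flow}
\int_0^\infty N(t)\,dt=F
\qquad\text{and}\qquad
\int_0^\infty M(t)\,dt\geq F-F^*.
\end{equation}

The idea is as follows. If $F$ is much larger than $F^*$, then most alive
requests are late. A typical request therefore sees about half of the
bandwidth $s$ go to late requests younger than itself. The next lemma says
that these can absorb a bandwidth of only $2$ on average, which is too little
when $s>4$.

\begin{lemma}[Late requests spend little]\label{lem:window}
For all $0\leq u\leq v<\infty$,
\[
\int_u^v \frac{s}{N(t)}\;
\bigl|\{j: a_j\geq u\text{ and $S_j$ is late at time $t$}\}\bigr|\,dt
\;\leq\; 2(v-u).
\]
\end{lemma}

\begin{proof}
Writing each share as $\sum_i r_{j,i}(t)$, the left-hand side becomes the sum
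of the terms $\int_{c_j^*}^{v}r_{j,i}(t)\,dt$ over all $(j,i)$ such that
$I_i\in S_j$ and $[a_j,c_j^*]\subseteq[u,v]$. Assign the term $(j,i)$ to the
broadcast of $\osch$ from which $S_j$ downloads $I_i$. This broadcast takes
place within $[a_j,c_j^*]$, and hence within $[u,v]$.

Consider one broadcast of $\osch$, say of item $I_i$ and beginning at time
$b$. Every term $(j,i)$ assigned to it has $a_j\leq b\leq c_j^*$. So its
integral starts no earlier than $b$, and its integrand vanishes from time
$C(I_i,a_j)\leq C(I_i,b)$ on. By Fact~\ref{fac:two}, these terms add up to at
most
\[
\int_b^{C(I_i,b)}\sum_j r_{j,i}(t)\,dt
=\int_b^{C(I_i,b)} r_i(t)\,dt\leq 2\ell_i ,
\]
which is twice the length of the broadcast. Since $\osch$ has bandwidth $1$,
its broadcasts that take place within $[u,v]$ have total length at most $v-u$.
\end{proof}

It remains to add up this bound over the lifetimes of the requests.

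\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:window} with $[u,v]=[a_k,c_k]$ and sum over
$k=1,\ldots,q$. This gives
\[
\int_0^\infty\frac{s}{N(t)}\,P(t)\,dt\leq 2F,
\]
where $P(t)$ is the number of ordered pairs $(k,j)$ such that $a_k\leq a_j$,
$S_k$ is alive at time $t$, and $S_j$ is late at time~$t$. Late requests are
alive, so for any two late requests $S_j$ and $S_k$, distinct or not, at least
one of $(k,j)$ and $(j,k)$ is counted. Hence $P(t)\geq M(t)^2/2$, and
\begin{equation}\label{eq:pairs}
s\int_0^\infty\frac{M(t)^2}{N(t)}\,dt\leq 4F.
\end{equation}
Since $(M-N)^2\geq0$, we have $M^2/N\geq 2M-N$. By~\eqref{eq:flow}, the
integral in~\eqref{eq:pairs} is then at least $2(F-F^*)-F=F-2F^*$. Thus
$s(F-2F^*)\leq 4F$. As $F$ is finite and $s\geq4+\epsilon$,
\[
F\;\leq\;\frac{2s}{s-4}\,F^*
\;=\;\Bigl(2+\frac{8}{s-4}\Bigr)F^*
\;\leq\;\Bigl(2+\frac8\epsilon\Bigr)F^*.
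\]
The second statement follows by taking $s=(1+\delta)(4+\epsilon)$, since
$1+1/\delta>1$.
\end{proof}

\paragraph{Concluding remarks.}
The same count gives a better ratio if one ends with the Cauchy--Schwarz
inequality. By~\eqref{eq:flow} and~\eqref{eq:pairs},
\[
F-F^*\leq\int M\leq
\Bigl(\int N\Bigr)^{1/2}\Bigl(\int \frac{M^2}{N}\Bigr)^{1/2}
\leq\frac{2F}{\sqrt s}.
\]
For $s>4$ the ratio is therefore at most $\sqrt s/(\sqrt s-2)$, which tends to
$1$ as $s$ grows. Robert and Schabanel also derive from their main theorem a
variant of \EE{} with few preemptions. That is a separate simulation argument,
which we have not revisited. Finally, Theorem~\ref{thm:lower} concerns the
even split only, and leaves open whether a well-chosen splitting rule has a
constant ratio at some speed below~$4$.

\appendix

\section{Omitted proof}

We start from the classical stream of shrinking jobs that defeats \EQ{} at
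speeds up to~$2$ \cite{KP00,Edm00}. We add two large requests that start every
broadcast too early, so that each request of the stream has to pay for its
item almost twice.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m=q-2$. For $k\geq1$, put $\lambda_k=\frac1{k(k+1)}$ and
$\tau_k=2-\frac1k$, so that
\[
\tau_{k+1}-\tau_k=\lambda_k
\qquad\text{and}\qquad
\lambda_k-\lambda_{k+1}=\frac{2\lambda_k}{k+2}.
\]
The items are $X_1,\ldots,X_m$, of lengths $\lambda_1,\ldots,\lambda_m$, and
$D=8(m+1)(m+2)$ \emph{fillers}, each of length $8/D=\lambda_{m+1}$. Two
\emph{large} requests ask for all the items at time $0$. For $j=1,\ldots,m$,
the \emph{small} request $\{X_j\}$ arrives at time $\tau_j$.

A $1$-speed schedule can broadcast each $X_j$ during $[\tau_j,\tau_{j+1})$ and
the fillers during $[2,10)$. Its flow time is
$\sum_{j=1}^m\lambda_j+2\cdot10\leq21$.

Now run \EE{} with the even split and speed $s\leq4$. Until a filler is
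completed, each large request has a share of at most $2$ and at least $D$
alive items, so together they give each item a rate of at most $4/D$. Hence no
filler, and no large request, completes before time $2$, and by that time the
large requests have spent at most $8/D=\lambda_{m+1}$ on any one item. They
also make the first broadcast of every $X_j$ begin at time $0<\tau_j$. So the
request $\{X_j\}$ cannot complete until $X_j$ has received a total bandwidth
of $2\lambda_j$.

Suppose that some small request completes before $\tau_{m+1}$, and let
$\{X_j\}$ be a first one to do so. Up to that moment, exactly $k+2$ requests
are alive at each time in $[\tau_k,\tau_{k+1})$. The total bandwidth received
by $X_j$ is thus at most
\[
\lambda_{m+1}+\sum_{k=j}^m\frac{4\lambda_k}{k+2}
=\lambda_{m+1}+2(\lambda_j-\lambda_{m+1})<2\lambda_j,
\]
a contradiction. So no request completes before $\tau_{m+1}$, and the flow
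time of \EE{} is at least
\[
\sum_{k=1}^m(k+2)\lambda_k\geq\sum_{k=1}^m\frac1k\geq\ln(m+1)=\ln(q-1).
\qedhere
\]
\end{proof}

\end{document}
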